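# Recognizing monomial algebras from their derivations, in arbitrary embedding dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz and Lucchini Arteche proved that a finite-dimensional monomial algebra is determined by its connected automorphism group among local algebras of the same embedding dimension. They asked whether the restriction on the embedding dimension can be dropped. We show that it cannot in general, but that it can whenever all relations have degree at least 7. This bound is optimal, and only the Lie algebra of derivations is needed. More precisely, among monomial complete intersections and monomial algebras with all relations of degree at least 6, there is exactly one exception.

## 1. Introduction

Throughout, $K$ is a field of characteristic 0 and algebras are commutative with unit. A *local algebra* is a finite-dimensional local $K$-algebra with residue field $K$. A *monomial algebra* is a finite-dimensional quotient $A=K[x_1,\dots,x_n]/I$, where $n\ge1$ and $I\subset(x_1,\dots,x_n)^2$ is generated by monomials.

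### Previous results

The best previous recognition theorem that I know of is the following.

**Theorem** (Díaz–Lucchini Arteche [DL, Theorem 1.1]). *Let $A$ be a monomial algebra in $n$ variables and $(B,\mathfrak m)$ a local algebra with $\dim\mathfrak m/\mathfrak m^2=n$. If $\operatorname{Aut}^0B\cong\operatorname{Aut}^0A$ as algebraic groups, then $B\cong A$.*

The authors ask whether the hypothesis $\dim\mathfrak m/\mathfrak m^2=n$ can be removed. Their proof uses it to show that $B$ is monomial. The papers [DLMR, DLM, DLi] study the structure and dimension of $\operatorname{Aut}A$, but to my knowledge the question has not been answered.

For Lie algebras, Elashvili and Khimshiashvili [EK] showed that the derivation algebras of their moduli algebras distinguish the simple singularities from one another, apart from the pair $A_6,D_5$. Khimshiashvili [Kh] obtained similar results within other explicit families. In these results both algebras are assumed to belong to the family.

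### New results

Put
$$D=K[u,v]/(uv,\;u^3-v^2).$$

**Theorem A.** *Let $A=K[x_1,\dots,x_n]/I$ be a monomial algebra satisfying one of the following conditions:*

* **(G)** *$I$ is generated by powers of the variables, with arbitrary exponents $\ge2$;*
* **(H)** *$I\subset(x_1,\dots,x_n)^6$.*

*Let $B$ be any local algebra with $\operatorname{Der}B\cong\operatorname{Der}A$ as Lie algebras over $K$. Then either $B\cong A$, or*
$$A\cong K[x]/(x^6)\quad\text{and}\quad B\cong D.$$
*The exception occurs. In fact $\operatorname{Aut}D\cong\operatorname{Aut}(K[x]/(x^6))$ as algebraic groups.*

Since $\operatorname{Der}B$ is the Lie algebra of $\operatorname{Aut}^0B$, this answers the question of [DL]. The answer is no in general and yes for every $I\subset(x_1,\dots,x_n)^7$. The exponent 7 cannot be lowered.

Locality and finite dimensionality can be dropped as well.

**Corollary B.** *Let $A$ satisfy (G) or (H), with $A\not\cong K[x,y]/(x^2,y^2)$. Let $C$ be a finitely generated $K$-algebra with $\operatorname{Der}C\cong\operatorname{Der}A$. Then $C\cong B\times E$, where $B$ is as in the conclusion of Theorem A and $E$ is a finite, possibly empty, product of finite field extensions of $K$.*

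The excluded algebra is the one in the non-local counterexample of [DL, §4].

The *Yau algebra* of an isolated hypersurface singularity $f=0$ is the derivation algebra of its moduli algebra $\mathbb C\{z\}/(f,\partial f)$.

**Corollary C.** *A Brieskorn–Pham singularity $z_1^{b_1}+\dots+z_N^{b_N}=0$, $b_i\ge2$, is determined by its Yau algebra among all isolated hypersurface singularities in $\mathbb C^N$. The only exception is $A_6$, whose Yau algebra is shared by $D_5$ and by no other singularity.*

Finally, the group hypothesis in the theorem of [DL] can always be replaced by the Lie algebra hypothesis.

**Proposition D.** *For every monomial algebra $A$ and every local algebra $B$, we have $\operatorname{Der}B\cong\operatorname{Der}A$ if and only if $\operatorname{Aut}^0B\cong\operatorname{Aut}^0A$.*

**Credit and scope.** On the Lie algebra level, the exceptional pair is the known $A_6/D_5$ coincidence [EK]. The main new statement is that there is no other coincidence, with $B$ arbitrary. The weight decomposition of $\operatorname{Der}A$ is taken from [DLMR, DL]. Studying an algebra through multiples of a semisimple derivation is a known device; compare [XY]. The proofs below do not use the theorem of [DL]. I do not know whether further exceptions exist when $A$ satisfies neither (G) nor (H).

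## 2. Two actions of one Lie algebra

Let $A$ be a monomial algebra and $\mathfrak g=\operatorname{Der}A$. Put $h_i=x_i\partial_i$ and $\mathfrak t=\bigoplus Kh_i$. Let $e_1,\dots,e_n$ be the dual basis, and put $\mathfrak t_j=\ker e_j$.

The Lie algebra $\mathfrak g$ is the sum of its weight spaces $\mathfrak g_\alpha$, $\alpha\in\mathbb Z^n$. Its nonzero weights are the *roots*. We call $|\alpha|=\sum\alpha_i$ the *degree* and $\alpha_k$ the *$k$-degree*. Inequalities between weights are coordinatewise, and $0\in\mathbb N$.

A derivation of weight $\alpha$ sends $x_i$ to a multiple of $x^{\alpha+e_i}$. This gives the following description.

* If $\alpha\in\mathbb N^n$, then $\mathfrak g_\alpha=x^\alpha\mathfrak t$, with basis those $x^\alpha h_i$ for which $x^{\alpha+e_i}\ne0$. In particular $\mathfrak g_0=\mathfrak t$.
* Every other root has the form $\kappa-e_k$ with $0\ne\kappa\in\mathbb N^n$ and $\kappa_k=0$. Its root space is the line $Kx^\kappa\partial_k$.

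Let $\mathfrak s_A$ be the space of derivations of $A$ with values in the socle. It has dimension $n\dim\operatorname{Soc}A$.

Now fix a local algebra $(B,\mathfrak m)$ and an identification $\operatorname{Der}B=\mathfrak g$. Then $\mathfrak g$ is both an $A$-module and a $B$-module, and we assume no relation between the two structures. The letters $x,f,g$ denote elements of $A$, and $b,c,s,u,y$ denote elements of $B$. Put
$$V=\mathfrak m/\mathfrak m^2,\qquad r=\dim V,\qquad S=\operatorname{Soc}B.$$
In characteristic 0, derivations preserve $\mathfrak m$, hence also $\mathfrak m^2$ and $S$. Every linear map $V\to S$ defines a derivation. Thus
$$\mathfrak s:=\{X\in\mathfrak g:\mathfrak mX=0\}=\operatorname{Hom}(V,S)$$
is an ideal of $\mathfrak g$, isomorphic to $V^*\otimes S$ as a $\mathfrak g$-module.

**Lemma 1.** *Suppose $A$ has a nonzero monomial of degree 2. Then the roots generate $\mathbb Z^n$, and $\mathfrak t$ acts diagonally on $B$ with weights in $\mathbb Z^n$. Moreover $\mathfrak m^2\neq0$, $r\ge n$, and $0$ is not a weight of $V$. If $b\in\mathfrak m\setminus S$ is homogeneous, then $b\mathfrak t\ne0$ and the weight of $b$ is a root.*

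*Proof.* If $x_i\notin\operatorname{Soc}A$, then $e_i$ is a root, and this happens for some $i$. If $x_i\in\operatorname{Soc}A$, then $e_i-e_j$ is a root for all $j\ne i$. So the roots generate $\mathbb Z^n$, and $\mathfrak g$ has trivial centre. In particular $\mathfrak m^2\ne0$, since otherwise $\mathfrak g=\mathfrak{gl}(V)$.

For the rest we may assume $K$ algebraically closed. The nilpotent part of $h\in\mathfrak t$, acting on $B$, is a derivation. It is central because $\operatorname{ad}h$ is semisimple, so it is zero. Hence $B=\bigoplus B_\beta$ with $\beta\in\mathfrak t^*$. The action is faithful, so $r\ge n$.

Elements of $\mathfrak m\mathfrak t$ are nilpotent on $B$, so $\mathfrak m\mathfrak t\cap\mathfrak t=0$. Hence the weight-zero part $\mathfrak m_0$ satisfies $\mathfrak m_0\mathfrak t=0$. It therefore annihilates every $B_\gamma$ with $\gamma\ne0$, and is an ideal. If $V_0\ne0$, this ideal is nonzero, so $S_0\ne0$. A nonzero map $V_0\to S_0$ would then be an element of $\mathfrak g_0=\mathfrak t$ not killing $B_0$, which is absurd. So $V_0=0$.

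If $b\in\mathfrak m_\beta\setminus S$, then $by\ne0$ for some homogeneous $y\in\mathfrak m\setminus\mathfrak m^2$. As $y$ has nonzero weight, $0\ne b\mathfrak t\subset\mathfrak g_\beta$, and $\beta$ is a root. In particular some weight $\omega$ of $V$ is a root. For each weight $\sigma$ of $S$, the difference $\sigma-\omega$ is a weight of $\mathfrak s$. So all weights are integral. ∎

Until §6 we assume the hypothesis of Lemma 1. In Theorem A this omits only $A=K[x]/(x^2)$, where $\dim\mathfrak g=1$ forces $r=1$ and $B\cong A$.

A *generator* means a homogeneous element of $\mathfrak m\setminus\mathfrak m^2$. For $b\in B_\beta$, $c\in B_\gamma$, $X\in\mathfrak g_\alpha$ and $h,h'\in\mathfrak t$, we have $(bh)(c)=\gamma(h)bc$ and
$$[bh,X]=\alpha(h)\,bX-X(b)\,h,\tag{1}$$
$$[bh,ch']=bc\,\big(\gamma(h)h'-\beta(h')h\big),\tag{2}$$
$$[bh,[bh,ch']]=\gamma(h)\,b^2c\,\big((\beta+\gamma)(h)h'-2\beta(h')h\big).\tag{3}$$
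The same formulas hold in $A$. Our method is to compute one bracket in both algebras. Note that $\mathfrak m\mathfrak t$ commutes with $\mathfrak s$, by (1).

**Lemma 2.** *Let $X\in\mathfrak g_\alpha$.*

*(a) If $\alpha\notin\mathbb Ze_j$ and $X$ commutes with $\mathfrak g_{e_l}$ for all $l\ne j$, then $[x_jh,X]=(\alpha-e_j)(h)\,x_jX(x_j)\,\partial_j$ for all $h\in\mathfrak t$.*

*(b) Suppose $n\ge2$ and (G) or (H) holds. If $X$ commutes with every $\mathfrak g_{e_l}$, then $X\in\mathfrak s_A$.*

*Proof.* By (1),
$$[x_ih,X](x_j)=\alpha(h)\,x_iX(x_j)-e_j(h)\,x_jX(x_i).\tag{4}$$

(a) Since $\alpha$ and $e_j$ are independent, (4) gives $x_lX(x_j)=x_jX(x_l)=0$ for $l\ne j$. Now evaluate $[x_jh,X]$ on each variable using (4).

(b) Suppose $x_jX(x_i)\ne0$. By (4), $x_iX(x_j)\ne0$ and $\alpha$ is a nonzero multiple of $e_j$. By symmetry it is a multiple of $e_i$. So $i=j$, and (4) gives $\alpha=e_i$. Then $X(x_i)$ is a nonzero multiple of $x_i^2$. Under (G) or (H) it follows that $x_lX(x_i)\ne0$ for $l\ne i$, which we have just excluded. ∎

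The next lemma produces nonzero products in $B$.

**Lemma 3.** *Let $n\ge2$, and fix $j$ and $t\ge1$. Assume that*

1. *$x_j^{t+2}x_l\ne0$ for all $l\ne j$;*
2. *the weights of $S$ lie in $\mathbb N^n$, but not all in $\mathbb Ne_j$;*
3. *$B_{(t+1)e_j-e_l}=0$ for all $l\ne j$.*

*If $B_{te_j}\mathfrak t_j\ne0$, then $(\mathfrak m^2)_{(t+1)e_j}\mathfrak t_j\ne0$.*

*Proof.* Among the weights of $S$ outside $\mathbb Ne_j$, choose $\sigma$ of maximal degree, and let $0\ne s\in S_\sigma$. Every $\mathfrak g_{e_l}$ kills $s$. Put $\alpha=\sigma-(t+1)e_j$ and choose $h\in\mathfrak t$ with $\alpha(h)=e_j(h)=1$.

Choose $y\in B_{te_j}$ and $h'\in\mathfrak t_j$ with $yh'\ne0$. Write $yh'=x_j^tz$ with $z\in\mathfrak t$, and put $u=(x_jh)(y)$. We show that $u\in\mathfrak m^2$ and $uh'\ne0$.

Suppose $u\notin\mathfrak m^2$. Then there is $X\in\mathfrak s$ of weight $\alpha$ with image $Ks$ and $X(u)=s$. It vanishes on all weight spaces except $B_{(t+1)e_j}$. For $Y\in\mathfrak g_{e_l}$ with $l\ne j$, we have $YX=0$ on $B$, and $XY=0$ by condition 3. Lemma 2(a) gives $[x_jh,X]=0$. But $[x_jh,X](y)=-s$, a contradiction.

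Next, (1) in $B$ and (2) in $A$ give
$$uh'=[x_jh,yh']=x_j^{t+1}\big(tz-e_j(z)h\big).$$
Suppose this is zero. By condition 1, $tz=e_j(z)h$. So $e_j(z)\ne0$, and applying $e_j$ gives $t=1$. Let $Y=x_jh_l$ with $l\ne j$. Formula (3) in $A$ gives
$$[yh',[yh',Y]]=2e_j(z)^2x_j^3h_l\ne0.$$
In $B$, however, $[yh',Y]=-Y(y)h'$, and this commutes with $yh'$ by (2). This contradiction proves the lemma. ∎

**Lemma 4.** *Let $y_l\in B_{e_l}$ for $1\le l\le n$. Fix $i$ and put $Z=\{j:y_iy_j=0\}$. Suppose that $\dim y_j\mathfrak t\ge2$ and $\dim\mathfrak g_{e_i+e_j}=n$ for all $j\in Z$. Then $y_ih_j=0$ for all $j\in Z$.*

*Proof.* Write $y_lh=x_l\phi_l(h)$ with $\phi_l\in\operatorname{End}\mathfrak t$. For $j\in Z$, computing $[y_ih,y_jh']=0$ in $A$ gives
$$e_j(\phi_ih)\,\phi_jh'=e_i(\phi_jh')\,\phi_ih.$$
Since $\phi_j$ has rank at least 2, we get $e_j\circ\phi_i=0$. So the kernel of $h\mapsto y_ih$ has dimension at least $|Z|$. This kernel lies in $\mathfrak t_l$ for every $l\notin Z$. Hence it is the span of the $h_j$, $j\in Z$. ∎

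**Lemma 5.** *Suppose all generators have positive degree and $S$ is a line of weight $\sigma$. Then the pairings $B_\beta\times B_{\sigma-\beta}\to S$ are perfect. The module $\Omega$ of Kähler differentials of $B$ satisfies*
$$\dim\mathfrak g_{\sigma-\beta}=\dim\Omega_\beta\ \ge\ \dim\mathfrak m_\beta+\dim(\Lambda^2V)_\beta.$$

*Proof.* The first assertion is Gorenstein duality. It identifies $\mathfrak g=\operatorname{Hom}_B(\Omega,B)$ with $\operatorname{Hom}_K(\Omega,S)$, which gives the equality.

The map $d:\mathfrak m\to\Omega$ is injective, since $\sum h_i$ is invertible on $\mathfrak m$. The composite of $d:\Omega\to\Omega^2$ with $\Omega^2\to\Omega^2/\mathfrak m\Omega^2=\Lambda^2V$ is surjective and kills $d\mathfrak m$. This gives the inequality. ∎

## 3. One variable

Let $A=K[x]/(x^{\ell+2})$ with $\ell\ge1$. Then $\mathfrak g$ has basis $L_i=x^{i+1}\partial$, $0\le i\le\ell$. The brackets are $[L_i,L_j]=(j-i)L_{i+j}$, where $L_i=0$ for $i>\ell$.

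### The exceptional pair

The algebra $D$ has basis $1,u,v,u^2,u^3$. Give $u,v$ the weights $2,3$. Consider an assignment
$$u\mapsto a_1u+a_2v+a_3u^2+a_4u^3,\qquad v\mapsto a_1'u+a_2'v+a_3'u^2+a_4'u^3.$$
It defines a derivation exactly when $a_1'=0$, $a_2+a_3'=0$ and $3a_1=2a_2'$. So $\operatorname{Der}D$ has the basis
$$L_0=2u\partial_u+3v\partial_v,\quad L_1=v\partial_u-u^2\partial_v,\quad L_2=u^2\partial_u,\quad L_3=2u^3\partial_v,\quad L_4=-u^3\partial_u.$$
Here $L_i$ has weight $i$, $[L_1,L_2]=L_3$ and $[L_1,L_3]=2L_4$. Thus $\operatorname{Der}D\cong\operatorname{Der}K[x]/(x^6)$ as graded Lie algebras.

If the assignment defines an automorphism, the relation $u^3=v^2$ forces $a_1'=0$ and $(a_1,a_2')=(\lambda^2,\lambda^3)$ for a unique $\lambda\neq0$. Hence $\operatorname{Aut}D=\mathbb G_m\ltimes U$, where $U$ is unipotent with Lie algebra $\langle L_1,\dots,L_4\rangle$. The same holds for $K[x]/(x^6)$. In characteristic 0, the exponential map identifies the two unipotent groups $\mathbb G_m$-equivariantly. So the automorphism groups are isomorphic.

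### Proof of Theorem A for $n=1$

If $r=1$, comparing $\dim\mathfrak g$ gives $B\cong A$. Assume $r\ge2$.

By Lemma 1, generators outside $S$ have positive weight. The weights of $S$ are at least as large, because $\mathfrak s$ has no negative weights. So $L_0$ is invertible on $\mathfrak m$, and $L_0\notin\mathfrak s$. Thus $0$ is not a weight of $\mathfrak s$. It follows that $S\subset\mathfrak m^2$ and that $\mathfrak s$ is abelian.

Suppose $\dim S\ge2$. Then $\ell\ge\dim\mathfrak s\ge4$. If $L_1$ has Jordan blocks of sizes $a_i$ on $V$ and $a_j'$ on $S$, its centralizer in $\operatorname{Hom}(V,S)$ has dimension $\sum\min(a_i,a'_j)\ge2$. Its centralizer in $\mathfrak g$ is $\langle L_1,L_\ell\rangle$. So $\mathfrak s$ contains $L_1$, and hence $L_3$. These do not commute, a contradiction.

So $S$ is a line, say of weight $\sigma$. Take generators $y_1,\dots,y_r$ giving a basis of $V$. Their weights $w_1<\dots<w_r$ are distinct, since the weights of $\mathfrak s$ are. By Lemma 5, all $B_\beta$ have dimension at most 1, and for $i\ne j$ we have $B_{w_i+w_j}=0$ and $w_i+w_j<\sigma$. Therefore $y_iy_j=0$ for $i\ne j$, and all weights of $\mathfrak s$ are at least 2.

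Being an ideal, $\mathfrak s$ equals $\langle L_{\ell-r+1},\dots,L_\ell\rangle$. Hence $w_i=w_1+i-1$. Also $[L_1,L_{\ell-1}]\ne0$, so $L_1(y_1)=ay_2$ with $a\ne0$. Applying $L_1$ to $y_1y_2=0$ gives $ay_2^2=-y_1L_1(y_2)$, and so $y_2^3=0$.

Since $y_i\notin S$, we have $y_i^2\ne0$. The highest nonzero power of each $y_i$ spans $S$. Thus $\sigma=2w_1+2$, and every $w_i$ divides $\sigma$. In particular $w_1\le2$. If $w_1=1$, then $y_1^2$ and $y_2$ are independent in $B_2$, which is impossible. So $w_1=2$, $\sigma=6$, $r=2$ and $\ell=\sigma-w_1=4$.

Finally $y_2^2=\lambda y_1^3$ with $\lambda\ne0$. The map $u\mapsto\lambda y_1$, $v\mapsto\lambda y_2$ is an isomorphism $D\to B$. ∎

## 4. Proof of Theorem A under (G), for $n\ge2$

Let $I=(x_1^{p_1+1},\dots,x_n^{p_n+1})$ and $p=(p_1,\dots,p_n)$. All roots lie in $\mathbb N^n$, and
$$\dim\mathfrak g_{p-\gamma}=\begin{cases}\#\{i:\gamma_i\ne0\}&\text{if }0\le\gamma\le p,\\0&\text{otherwise.}\end{cases}\tag{5}$$
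The top-degree part of $\mathfrak g$ is $\mathfrak s_A=\bigoplus Kx^p\partial_i$. Generators outside $S$ have roots as weights, and the weights of $\mathfrak s$ lie in $\mathbb N^n$. So all generators have weights in $\mathbb N^n\setminus\{0\}$.

### Step 1: $\dim S=1$

The derivations of $B$ of largest degree are the linear maps from the lowest-degree part of $\mathfrak m$ to the highest-degree part. Write $\mathfrak s=M\otimes N$, where $\{M,N\}=\{V^*,S\}$, and let $M_0,N_0$ be the top-degree parts. Then $\mathfrak s_A=M_0\otimes N_0$.

The weights $p-e_i$ of $\mathfrak s_A$ have multiplicity one and are affinely independent. So one factor, say $N_0$, is a line. Then $M_0$ has a basis $\mu_i$ with $\mu_i\otimes N_0=Kx^p\partial_i$. We claim that $N=N_0$. Since $r\ge2$, this gives $\dim S=1$.

Suppose not. Take a homogeneous $\nu\in N\setminus N_0$ of maximal degree, and put $X_i=\mu_i\otimes\nu$. By Lemma 2(b), $\mathfrak g_{e_j}\nu\ne0$ for some $j$. By maximality, $\mathfrak g_{e_j}\nu=N_0$ and $\mathfrak g_{e_l}\nu=0$ for $l\ne j$. So $X_i$ has weight $p-e_i-e_j$ and commutes with $\mathfrak g_{e_l}$ for $l\ne j$, while $[\mathfrak g_{e_j},X_i]=Kx^p\partial_i$.

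By Lemma 2(a), $p-e_i\in\mathbb Ze_j$ for every $i\ne j$. After renumbering, $n=2$, $j=1$ and $p=(q,1)$. As $X_1$ has weight $(q-2,1)$, we have $q\ge2$.

Put $h=h_1+(3-q)h_2$. By Lemma 2(a), $x_1h$ commutes with $X_1$. So it kills $\nu$ and commutes with $X_2$. Write $X_2=x_1^{q-1}(ah_1+a'h_2)$. By (2), the equations $[x_2h_1,X_2]=0$ and $[x_1h,X_2]=0$ read
$$a'=(q-1)a,\qquad (q-1)a'=(3-q)a.$$
Hence $q=2$ and $X_2=ax_1h$.

Now $\dim\mathfrak g=7$, and $\mathfrak s$ contains the root spaces of weights $e_2$, $2e_1$ and $e_1+e_2$. In the remaining root space $\mathfrak g_{e_1}$, the centralizer of $X_1$ is $KX_2\subset\mathfrak s$. Since $\mathfrak m\mathfrak t$ centralizes $\mathfrak s$, we get $\mathfrak m\mathfrak t\subset\mathfrak s$. Thus $\mathfrak m^2\mathfrak t=0$, and $\mathfrak m^3=0$ by Lemma 1.

Let $H$ act by 2 on $\mathfrak m^2$ and by 1 on a graded complement in $\mathfrak m$. This is a derivation of weight 0, so $H\in\mathfrak t$. The eigenvalues of $\operatorname{ad}H$ are 0 and 1, and the 1-eigenspace is $\operatorname{Hom}(V,\mathfrak m^2)$. Since $e_1$, $2e_1$ and $e_2$ are roots, $H=h_2$, and this eigenspace has dimension 2. So $r=2$ and $\dim\mathfrak m=3$. Then $\dim\mathfrak g\le r\dim\mathfrak m=6$, a contradiction.

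### Step 2: $S$ has weight $p$

Write the weight of $S$ as $p+\chi$. By Step 1, the generators of lowest degree have the weights $\chi+e_i$, each once. So $\chi\ge0$. By (5) and Lemma 5, the weights of $\Omega$ are the $\chi+\gamma$ with $0\ne\gamma\in\mathbb N^n$ and $\gamma\le p$. They include all weights of $\mathfrak m$ and of $\Lambda^2V$. Also $S\subset\mathfrak m^2$, so all weights of $V=\Omega/\mathfrak m\Omega$ are roots.

Suppose $\chi_k\ge1$. All $k$-degrees in $\mathfrak m\Omega$ are at least $2\chi_k$, so $\chi+p-p_ke_k$ is a weight of $V$. Being a root, it is at most $p$. Hence $\chi=(t-1)e_k$ with $t\ge2$.

All degrees in $\mathfrak m^2$ and in $\mathfrak m\Omega$ are at least $2t>t+1$. The weight $te_k$ of $V$ is a root, so $p_k\ge2$. Therefore $(t+1)e_k=\chi+2e_k$ is a weight of $\Omega$, hence of $V$. Then $(2t+1)e_k$ is a weight of $\Lambda^2V$, which gives $p_k\ge t+2$.

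So the hypotheses of Lemma 3 hold with $j=k$. Moreover $B_{te_k}$ pairs nontrivially with $B_{p-e_k}$, so $B_{te_k}\mathfrak t_k\ne0$. Lemma 3 yields a nonzero element of degree $t+1$ in $\mathfrak m^2$, a contradiction. Thus $\chi=0$.

### Step 3: conclusion

Let $y_i$ span $B_{e_i}$, and choose $b_i\in B_{p-e_i}$ with $y_ib_i\ne0$. We claim that $x_ix_j\ne0$ implies $y_iy_j\ne0$.

Suppose $x_ix_j\ne0$ and $y_iy_j=0$. Then $(\mathfrak m\Omega)_{e_i+e_j}$ is spanned by $y_i\,dy_j=-y_j\,dy_i$, and is zero if $i=j$. By (5) it is smaller than $\Omega_{e_i+e_j}$, so $e_i+e_j$ is a weight of $V$. Looking at $\Lambda^2V$, we get
$$e_i+e_j+e_l\le p\quad\text{for every }l.\tag{6}$$

If $i=j$, then $p_i\ge3$. Since $y_ib_i\ne0$ gives $y_i\mathfrak t_i\neq0$, Lemma 3 with $t=1$ shows that $y_i^2\ne0$, a contradiction. Thus $y_l^2\ne0$ whenever $p_l\ge2$.

If $i\ne j$, then (6) gives $p_i,p_j\ge2$ and $\dim\mathfrak g_{e_i+e_j}=n$. As $y_j^2\ne0$ and $y_jb_j\ne0$, we have $\dim y_j\mathfrak t\ge2$. Since $y_i^2\ne0$, this reasoning applies to every $j$ with $y_iy_j=0$. Lemma 4 gives $y_ih_j=0$, contradicting $(y_ih_j)(b_i)=p_jy_ib_i\ne0$. The claim follows.

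Counting dimensions, $y_i\mathfrak t=\mathfrak g_{e_i}$ for all $i$. So $\mathfrak s\subset\mathfrak s_A$ by Lemma 2(b), and $r\le n$. Hence the $y_i$ generate $B$. Its socle is $Ky^p$ and all its weights are at most $p$, so $B\cong A$. ∎

## 5. Proof of Theorem A under (H), for $n\ge2$

Now every monomial of degree at most 5 is nonzero in $A$. So $h\mapsto x^\alpha h$ is injective on $\mathfrak t$ for $|\alpha|\le4$.

### 5.1. Restrictions on the weights of $B$

**Lemma 6.** *The weights of $S$ lie in $\mathbb N^n$. For each $k$, one of them has positive $k$-degree.*

*Proof.* Let $a$ be the largest $k$-degree of a generator. All weights of $\mathfrak g$ have $k$-degree at least $-1$. So homogeneous elements of $S$ have $k$-degree at least $a-1$, and the other homogeneous elements have $k$-degree at least $-1$.

If $a\le0$, all $k$-degrees in $\mathfrak m$ lie in $[a-1,a]$. This is impossible because $3e_k$ is a root. So $a\ge1$, which proves the first assertion.

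Every nonzero homogeneous element has a nonzero homogeneous multiple in $S$. If $S$ had only $k$-degree 0, all $k$-degrees in $B$ would therefore lie in $[-1,1]$. This is impossible for the same reason. ∎

For $h\in\mathfrak t$, put $\operatorname{Ann}h=\{b\in B:bh=0\}$. The next lemma compares a quadratic identity of the adjoint representation with the tensor product structure of $\mathfrak s$.

**Lemma 7.** *Let $f,g$ be nonconstant monomials whose weights vanish on $h\in\mathfrak t$.*

*(a) If $h(S)\ne0$, then $fgh$ maps $\mathfrak m$ into $\mathfrak m^2+\operatorname{Ann}h$.*

*(b) If $h=h_k$, then $fgh$ commutes with $\mathfrak s\cap\mathfrak g_\alpha$ whenever $\alpha_k\ne0$.*

*Proof.* For $X\in\mathfrak g_\alpha$, applying (1) twice gives
$$[fh,[gh,X]]=\alpha(h)^2fgX-\alpha(h)X(fg)h=\alpha(h)[fgh,X].\tag{7}$$
Let $\pi_f$ and $\tau_f$ be the actions of $fh$ on $V$ and $S$. Let $V^a$ and $S^{a'}$ be nonzero eigenspaces of $h$, with eigenvalues $a$ and $a'$. For $\varphi\in\operatorname{Hom}(V^a,S^{a'})$, identity (7) becomes
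$$\tau_f\tau_g\varphi-\tau_f\varphi\pi_g-\tau_g\varphi\pi_f+\varphi\pi_g\pi_f=(a'-a)(\tau_{fg}\varphi-\varphi\pi_{fg}).$$
First take $\varphi$ with image in a single weight space, and project onto that space. Then take $\varphi$ supported on a single weight space, and restrict to that space. We obtain
$$\pi_g\pi_f=(a-a')\pi_{fg}\ \text{ on }V^a,\qquad \tau_f\tau_g=(a'-a)\tau_{fg}\ \text{ on }S^{a'}.\tag{8}$$

(a) The embedding $B/\operatorname{Ann}h\to\mathfrak g$, $b\mapsto bh$, is equivariant for every derivation commuting with $h$. So (7) gives $\pi_g\pi_f=a\pi_{fg}$ on the image of $V^a$ in $\mathfrak m/(\mathfrak m^2+\operatorname{Ann}h)$. Comparing with (8) for some $a'\ne0$ shows that $\pi_{fg}$ vanishes there.

(b) If $S$ has two different $k$-degrees, then $\pi_{fg}=0$ by (8). Suppose $S$ has a single $k$-degree $a'$, which is nonzero by Lemma 6. A nonzero homogeneous element of $\operatorname{Ann}h_k$ annihilates all elements of nonzero $k$-degree. Since it has a nonzero homogeneous multiple in $S$, its $k$-degree is $a'$. By (a), $\pi_{fg}=0$ on $V^a$ for $a\ne a'$.

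It remains to prove that $\tau_{fg}=0$. By (8), it suffices to show that $V$ has two different $k$-degrees. Suppose it has only one, $a$, necessarily positive. Then $V$ is identified with the part of $B$ of $k$-degree $a$. So for $j\ne k$, the nonzero derivation $x_j^2h_k$ acts nontrivially on $V$. By the previous paragraph, $S$ has the single $k$-degree $a$. Then $S\cap\mathfrak m^2=0$, so $\mathfrak m^2=0$, contradicting Lemma 1. ∎

**Lemma 8.** *Let $u\in B$ be a nonzero homogeneous element whose weight is not in $\mathbb N^n$. Then its weight is a root $\kappa-e_k$ with $\kappa\in\mathbb N^n$ and $\kappa_k=0$, and the following hold.*

*(a) Every homogeneous $c\in\mathfrak m$ with $uc\ne0$ has positive $k$-degree.*

*(b) $x^\kappa fg=0$ for all nonconstant monomials $f,g$ not involving $x_k$. In particular $|\kappa|\ge4$.*

*Proof.* By Lemmas 6 and 1, $u\notin S$, the weight has the stated form, and $u\mathfrak t=Kx^\kappa\partial_k$.

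(a) The weight of any such $c$ is a root vanishing on the hyperplane $\{h:uh=0\}$. So these weights are nonzero and proportional. For some such $c$ we have $uc\in S$, and this $c$ has positive $k$-degree by Lemma 6. Thus no such $c$ has $k$-degree 0. Negative $k$-degree is impossible too, since all $k$-degrees in $B$ are at least $-1$.

(b) By (a), neither $\mathfrak m^2$ nor $\operatorname{Ann}h_k$ contains a nonzero element of $k$-degree $-1$. So $uh_k\ne0$, and $fgh_k$ kills $u$ by Lemma 7(a). Hence $fgh_k$ commutes with $uh_k$. But $[fgh_k,x^\kappa\partial_k]=-fgx^\kappa\partial_k$. ∎

Consequently all generators have positive degree, and all weights of $B$ of degree at most 2 lie in $\mathbb N^n$. In particular, conditions 1–3 of Lemma 3 hold for $t=1,2$ and every $j$.

**Lemma 9.** *Some generator outside $S$ has degree at most 2.*

*Proof.* Among the nonzero monomials involving at least two variables, choose $x^\rho$ of maximal degree. Then $|\rho|\ge5$. Choose $k$ with $\rho_k$ positive and minimal, so that $|\rho|-\rho_k\ge3$. We can then write
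$$\rho=\alpha+e_i+e_j+e_l,\qquad i,j\ne k,$$
where $x^\alpha$ involves $x_k$ and at least one other variable. By (2), $[x_ix_jh_k,x^\alpha h_l]$ sends $x_l$ to $\alpha_kx^\rho\ne0$. By Lemma 7(b), $\mathfrak g_\alpha\not\subset\mathfrak s$.

So $y\mathfrak g_\alpha\ne0$ for some generator $y$, necessarily outside $S$. Let $\omega$ be its weight. Since $\mathfrak g_{\alpha+\omega}\ne0$, some monomial $x^{\alpha+\omega+e_m}$ is nonzero.

Suppose $|\omega|\ge3$. By the choice of $\rho$, this monomial is a power of one variable. This is impossible if $\omega\ge0$. If $\omega=\kappa-e_{k'}$ as in Lemma 8, the monomial is $x^\kappa$ times a monomial of degree $|\alpha|\ge2$. It does not involve $x_{k'}$, since $\kappa\ne0$ and $\kappa_{k'}=0$. This contradicts Lemma 8(b). ∎

### 5.2. Finding the variables in $B$

**Lemma 10.** *Let $y\in B_\omega$ with $|\omega|\le2$, $\omega\notin\mathbb Ze_j$ and $y\mathfrak t_j\ne0$. Then $(\mathfrak m^2)_{\omega+2e_j}\ne0$.*

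*Proof.* A general $h\in\mathfrak t_j$ satisfies $yh\ne0$, $\omega(h)\ne0$ and $h(S)\ne0$. Write $yh=x^\omega z$ and put $u=(x_j^2h)(y)$. Then
$$uh=[x_j^2h,yh]=x^{\omega+2e_j}\big(\omega(h)z-2e_j(z)h\big).$$
If the expression in parentheses were zero, applying $e_j$ would give $e_j(z)=0$, and then $z=0$. So $u\notin\operatorname{Ann}h$. The result follows from Lemma 7(a). ∎

For $\omega=e_i$ with $i\ne j$, Lemma 10 says:
$$B_{e_i}\mathfrak t_j\ne0\quad\Longrightarrow\quad B_{e_i}B_{2e_j}\ne0\ \text{ or }\ B_{e_j}B_{e_i+e_j}\ne0.\tag{9}$$

**Lemma 11.** *For every $j$ there is $y\in B_{e_j}$ with $y^2\mathfrak t_j\ne0$.*

*Proof.* Call $j$ *good* if the assertion holds. If $B_{e_j}\mathfrak t_j\ne0$, then $j$ is good by Lemma 3 and polarization. If $B_{2e_j}\mathfrak t_j\ne0$, Lemma 3 gives $B_{e_j}B_{2e_j}\mathfrak t_j\ne0$, so again $j$ is good. By (9), $j$ is also good whenever $B_{e_i}\mathfrak t_j\ne0$ for some $i\ne j$.

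If $i$ is good, then $B_{e_i}h_i\ne0$, so every index is good. It remains to find one good index.

Take a homogeneous $y\in\mathfrak m\setminus S$ of least degree, with weight $\omega$. By Lemma 9, $|\omega|\le2$. Choose $j$ with $y\mathfrak t_j\ne0$. If $|\omega|=1$ or $\omega=2e_j$, then $j$ is good.

Otherwise Lemma 10 gives $b\in\mathfrak m_\beta$ and $c\in\mathfrak m_\gamma$ with $bc\ne0$ and $\beta+\gamma=\omega+2e_j$. By minimality, $|\beta|=|\gamma|=2$. If one of the two weights is $2e_j$, then $B_{2e_j}\mathfrak t_j\ne0$ and we are done. This always happens when $\omega_j=1$. In the remaining case $\beta_j=\gamma_j=1$. Then $b\mathfrak t_j\ne0$, and we repeat the argument with $b$ in place of $y$. ∎

**Lemma 12.** *There are $y_i\in B_{e_i}$ such that $y^\alpha h=x^\alpha h$ for all $\alpha\in\mathbb N^n$ and $h\in\mathfrak t$.*

*Proof.* Choose $y_i\in B_{e_i}$ general. Then $y_i^2\mathfrak t_i\ne0$, and $y_ih_j\ne0$ whenever $B_{e_i}h_j\ne0$. The nonzero space $y_i\mathfrak t_i$ kills $y_i$, while $y_ih_i$ does not. So $\dim y_i\mathfrak t\ge2$.

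If $y_iy_j=0$, then $i\ne j$, and Lemma 4 gives $y_ih_j=y_jh_i=0$. Hence $B_{e_i}h_j=B_{e_j}h_i=0$, contradicting (9). So all products $y_iy_j$ are nonzero. Therefore $y_ih=x_i\phi_i(h)$ with $\phi_i\in GL(\mathfrak t)$.

We show that $\phi_i$ is scalar. Let $h\in\mathfrak t_j$ and $z=\phi_i(h)$. By (3) in $B$, $(\operatorname{ad}y_ih)^2$ kills $y_j\mathfrak t=\mathfrak g_{e_j}$. By (3) in $A$,
$$e_j(z)\big((e_i+e_j)(z)\,h'-2e_i(h')\,z\big)=0\quad\text{for all }h'\in\mathfrak t.$$
If $e_j(z)\ne0$, taking $0\ne h'\in\mathfrak t_i$ and then $h'=h_i$ gives $z=0$, which is absurd. So $\phi_i$ preserves every $\mathfrak t_j$. Thus $\phi_i(h_l)=a_{il}h_l$ with $a_{il}\ne0$.

Let $H=\sum h_l$. By (2), $[y_iH,y_jH]=0$. Computed in $A$, this says $a_{ij}\phi_j(H)=a_{ji}\phi_i(H)$. The coefficient of $h_i$ gives $a_{ij}=a_{ii}$. So $\phi_i$ is scalar, and after rescaling $y_i$ we have $y_ih=x_ih$.

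Let $\Gamma$ be the set of $\alpha$ for which the lemma holds. It contains $0$ and all $e_i$. If $\alpha\in\Gamma$ and $\alpha\ne e_i$, then $\alpha+e_i\in\Gamma$. Indeed, (2) with $h'=h$ gives
$$(\alpha-e_i)(h)\,y^{\alpha+e_i}h=(\alpha-e_i)(h)\,x^{\alpha+e_i}h\quad\text{for all }h.$$

It therefore suffices to show that $2e_i\in\Gamma$. Take $j\ne i$. We already know that $2e_i+e_j\in\Gamma$. So by (2), the difference $y_i^2h-x_i^2h$ commutes with $\mathfrak g_{e_j}$. Writing this difference as $x_i^2z$, we get $2e_i(h')z=e_j(z)h'$ for all $h'$. Taking $h'=h_j$ and then $h'=h_i$ gives $z=0$. ∎

Lemma 12 has four consequences.

* The assignment $x_i\mapsto y_i$ defines a homomorphism $\iota:A\to B$. Indeed, if $x^\alpha x_i=0$, then $y^\alpha h_i=x^\alpha h_i=0$, so $y^\alpha y_i=0$.
* A monomial lies in $\operatorname{Soc}A$ if and only if it annihilates $\mathfrak t$. Hence $\iota(\operatorname{Soc}A)\subset S$ and $\ker\iota\subset\operatorname{Soc}A$.
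* By Lemma 2(b), $\mathfrak s\subset\mathfrak s_A$.
* If $b\in B_\beta$ with $\beta\ge0$, then $bh_l\in\mathfrak g_\beta=y^\beta\mathfrak t$, so
$$by_l\in Ky^\beta y_l\quad\text{for all }l.\tag{10}$$

### 5.3. Injectivity and conclusion

**Lemma 13.** *The homomorphism $\iota$ is injective.*

*Proof.* The kernel is spanned by monomials. Call a nonzero monomial *lost* if it lies in the kernel. Suppose $x^\rho$ is lost. It lies in the socle, so $|\rho|\ge5$.

*Step 1: every lost monomial is a power of one variable.* Let $\rho_i>0$. Then $y^{\rho-e_i}h_i=x^{\rho-e_i}h_i\ne0$. So there is a generator $u$, of weight $\omega$ with $\omega_i\ne0$, such that $uy^{\rho-e_i}\ne0$.

If $\omega\ge0$, then (10) makes this product a multiple of $y^\rho=0$. So $\omega=\kappa-e_k$ as in Lemma 8, and Lemma 8(a) gives $\rho-e_i\in\mathbb Ne_k$. Thus $x^{\rho-e_i}$ is a power of one variable for every $i$ with $\rho_i>0$. Since $|\rho|\ge3$, so is $x^\rho$.

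We now have $\rho=de_k$ and $uy_k^{d-1}\ne0$, with $u$ of weight $\omega=\kappa-e_k$. If $\kappa_j>0$, then $y_k^{d-1}h_j$ does not kill $u$. Hence
$$x_k^{d-1}x_j\ne0\quad\text{whenever }\kappa_j>0.\tag{11}$$
Put $\delta=\kappa+(d-1)e_k$.

*Step 2: every weight $\sigma$ of $S$ has the form $\delta-e_l$.* Take a nonzero $X\in\operatorname{Hom}(V_\omega,S_\sigma)\subset\mathfrak s$. It has weight $\alpha=\sigma-\omega$ and kills all the $y_i$. Choose $l$ with $X(x_l)\ne0$. Since $\mathfrak s\subset\mathfrak s_A$, the monomial $x^{\alpha+e_l}$ lies in the socle. We claim that it is lost.

If $\alpha\ge0$, then $X=x^\alpha h=y^\alpha h$ with $e_l(h)\ne0$, and $X(y_l)=0$ gives the claim. Otherwise $\mathfrak g_\alpha=KX$. If $y^{\alpha+e_l}$ were nonzero, it would lie in $S$, and some element of $\mathfrak s\cap\mathfrak g_\alpha$ would send $y_l$ to it. This contradicts $X(y_l)=0$.

By Step 1, $x^{\alpha+e_l}$ is a power of one variable. Since $\alpha_k=\sigma_k+1>0$, that variable is $x_k$. Being in the socle, the monomial is $x_k^d$. So $\sigma=\delta-e_l$.

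It follows that every socle monomial that is not lost has the form $x^{\delta-e_l}$. We draw three conclusions.

1. Every nonzero monomial involving at least two variables is a proper divisor of $x^\delta$.
2. There is $l$ with $\kappa_l>0$ and $y^{\delta-e_l}\ne0$. To see this, take a socle monomial divisible by a monomial from (11). Fix this $l$.
3. If $m\ne k$ and $x_m^q\ne0$, then $q\le\kappa_m+1$. This is clear unless $x_m^q$ divides a lost monomial $x_m^{q'}$. In that case, by the analogue of (11), $x_m^{q'-1}$ divides a nonzero monomial involving two variables, and conclusion 1 applies.

*Step 3: $Y=x^{\kappa-e_l}\partial_k$ is a derivation of $A$.* We must show that, for a monomial $f$, the condition $x^{\kappa-e_l}f\ne0$ implies $x_kf\ne0$.

If $x^{\kappa-e_l}f$ involves at least two variables, then $f$ properly divides $x_k^{d-1}x_l$ by conclusion 1. So $x_kf$ divides $x_k^d$ or $x_k^{d-1}x_l$, and both are nonzero. Otherwise $x^{\kappa-e_l}f$ is a power of some $x_m$ with $m\ne k$. Conclusion 3 gives $\deg f\le2$, so $x_kf\ne0$.

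*Step 4: the contradiction.* The weight of $Y$ is not a multiple of $e_k$. Choose $h\in\mathfrak t$ on which this weight vanishes, with $e_k(h)=1$. By (1) in both algebras,
$$Y(y_k)h=[Y,y_kh]=[Y,x_kh]=x^{\kappa-e_l}h=y^{\kappa-e_l}h.$$
Evaluating at $y_k$ gives $y_kY(y_k)=y_ky^{\kappa-e_l}$. Therefore
$$0=Y(y_k^d)=d\,y^{\delta-e_l},$$
contradicting conclusion 2. ∎

By Lemma 13, $\dim S\ge\dim\operatorname{Soc}A$. On the other hand, $\mathfrak s\subset\mathfrak s_A$ gives
$$r\dim S\le n\dim\operatorname{Soc}A.$$
So $r\le n$. The $y_i$ have degree 1 and distinct weights, so they are independent in $V$. Hence they generate $B$, and $\iota$ is an isomorphism. This completes the proof of Theorem A. ∎

## 6. Proofs of the remaining statements

**Proof of Corollary B.** Suppose $C$ has a minimal prime $\mathfrak p$ that is not maximal. Then $(\Omega_{C/K})_{\mathfrak p}$ is a nonzero finite module over the Artinian local ring $C_{\mathfrak p}$. Its dual $(\operatorname{Der}C)_{\mathfrak p}$ is therefore nonzero. This is impossible, since $\operatorname{Der}C$ is finite-dimensional. So $C$ is finite-dimensional, and $\operatorname{Der}C$ is the product of the derivation algebras of its local factors.

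We claim that, even over $\bar K$, the Lie algebra $\mathfrak g$ is not a direct sum of two nonzero ideals. Since $\mathfrak t$ is its own centralizer, such a decomposition would give $\mathfrak t=\mathfrak t'\oplus\mathfrak t''$ with both summands nonzero and each root vanishing on one of them. In particular $n\ge2$, so all $e_i$ are roots. Choose $e_i$ nonzero on $\mathfrak t'$ and $e_j$ nonzero on $\mathfrak t''$. Then $i\ne j$, and $e_i+e_j$ vanishes on neither summand. But under our hypotheses $e_i+e_j$ is a root. This proves the claim.

Every non-reduced local algebra has a nonzero derivation. So $C\otimes\bar K$ has exactly one non-reduced local factor. A non-reduced factor of $C$ with residue field $L$ contributes $[L:K]$ such factors. Hence $C=B\times E$, with $B$ a local algebra and $E$ reduced. Apply Theorem A to $B$. ∎

**Proof of Corollary C.** The moduli algebra of a Brieskorn–Pham singularity either satisfies (G) or equals $\mathbb C$. The latter is the only local algebra without nonzero derivations. The moduli algebras of $A_6$ and $D_5$ are $\mathbb C[x]/(x^6)$ and $D$. By the Mather–Yau theorem [MY], isolated hypersurface singularities in $\mathbb C^N$ with isomorphic moduli algebras are isomorphic. Now apply Theorem A. ∎

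**Proof of Proposition D.** An isomorphism of groups gives an isomorphism of Lie algebras. Conversely, let $\operatorname{Der}B=\mathfrak g$.

Suppose first that Lemma 1 applies. The grading gives a torus $T\subset G=\operatorname{Aut}^0B$ with Lie algebra $\mathfrak t$. The centralizer of $T$ in $G$ is connected with Lie algebra $\mathfrak g_0=\mathfrak t$, so it equals $T$. The centre of $G$ therefore lies in $T$, and it is trivial because the roots generate $\mathbb Z^n$. So $\operatorname{Ad}$ identifies $G$ with the unique connected subgroup of $GL(\mathfrak g)$ with Lie algebra $\operatorname{ad}\mathfrak g$. The same holds for $\operatorname{Aut}^0A$.

Otherwise $I=(x_1,\dots,x_n)^2$ and $\mathfrak g=\mathfrak{gl}_n$. If $\mathfrak m^2\ne0$, then $\operatorname{Hom}(V,S\cap\mathfrak m^2)$ is a nonzero abelian ideal of $\mathfrak{gl}_n$, hence a line. Then $r=1$ and $\mathfrak g$ is solvable and non-abelian, which is false. So $\mathfrak m^2=0$ and $B\cong A$. ∎
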